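# A short proof of Pan's theorem on cycles on hypersurfaces of low degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pan proved that a complex hypersurface $X$ of low degree with smooth variety of lines $F$ satisfies $\mathrm{Griff}_1(F)=0$ and $\mathrm{CH}_2(X)=\mathbb Z$. We prove both statements, in their full numerical ranges, by counting equations. Beyond basic algebraic geometry, we use only the Tsen–Lang theorem and the connectedness of an intersection of fewer than $N$ hypersurfaces in $\mathbb P^N$. The proof needs no smoothness and works in every characteristic.

## 1. Introduction

Let $X\subset\mathbb P^n$ be a hypersurface of degree $d\ge3$, and let $F$ be its scheme of lines. Chow groups have integer coefficients. The group $\mathrm{Griff}_1$ consists of homologically trivial one-cycles modulo algebraic equivalence.

**Theorem (Pan [P, Theorem 1.2]).** *Suppose that the ground field is $\mathbb C$ and that $F$ is smooth.*

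1. *If $d\ge4$ and $n\ge3\binom{d+1}2-d-4$, or if $d=3$ and $n\ge14$, then $\mathrm{Griff}_1(F)=0$.*
2. *If $n\ge d(2d^2+1)/3$, then $\mathrm{CH}_2(X)=\mathbb Z$.*

### Previous work

Pan's proof of (1) starts from the theorem of Tian and Zong that rational curves generate $\mathrm{CH}_1$ of a smooth projective rationally connected complex variety [TZ, Theorem 1.3]. That theorem uses the smoothing of combs and moduli of stable maps. Pan then computes $H_2(F,\mathbb Z)$ and proves that the genus zero Kontsevich spaces of $F$ are connected. He deduces (2) from (1), a bound on the torsion of $\mathrm{CH}_2(X)$, and the theorem of Esnault, Levine and Viehweg on rational Chow groups [ELV].

Mboro [M] proved (1) for smooth $X$ and $F$ in the wider range $n\ge\binom{d+1}2+2$. He also proved (2) for smooth cubics with $n\ge10$. His proofs again rest on the Tian–Zong theorem.

Recently Hu and Wu [HW, Theorem 3.2] and Tian and Xu [TX, Corollary 1.8] proved that $\mathrm{Griff}_1$ vanishes for every smooth projective rationally connected complex variety. They combine the deformation theory of very free curves with topology or étale cohomology.

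### What is new

From now on, $k$ is an algebraically closed field of any characteristic, $V=k^{n+1}$, and $X=\{f=0\}\subset\mathbb P(V)$ is an **arbitrary** hypersurface of degree $d\ge3$. For $s,m\ge0$ put

$$N(s,m)=d^m+2\sum_{i=1}^{d-1}\binom{d-i+s}{s}\,i^m .$$

**Theorem A.** *If $n>d^2$, the Plücker degree is an isomorphism $\mathrm{CH}_1(F)/\mathrm{alg}\to\mathbb Z$.*

**Theorem B.** *Let $r\ge0$. If $n\ge N(s,r-s)$ for all $0\le s\le r$, the degree is an isomorphism $\mathrm{CH}_r(X)\to\mathbb Z$.*

**These imply Pan's theorem.** We have $14>3^2$, and for $d\ge4$

$$3\binom{d+1}2-d-4=d^2+\frac{d^2+d-8}{2}>d^2 .$$

A homologically trivial one-cycle has degree zero, so Theorem A gives (1). For (2), take $r=2$ in Theorem B. The three bounds are

$$N(0,2)=\frac{d(2d^2+1)}3,\qquad N(1,1)=2\binom{d+2}3-d,\qquad N(2,0)=2\binom{d+2}3-1 .$$

Their maximum is $N(0,2)$, because $N(0,2)-N(2,0)=(d-3)(d^2-1)/3\ge0$.

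Our main contribution is the simpler proof. It also removes the hypotheses on smoothness and characteristic, and treats $\mathrm{CH}_r(X)$ for every $r$. Where Mboro's results apply, his numerical bounds remain better.

Two observations make the proof short.

* For Theorem A, we move a family of lines over a curve of any genus while holding one point of each line fixed. The parameter count behind Tsen's theorem shows that the resulting parameter space is connected. Each curve that splits off is rational and consists of lines through a single point. This removes the need for the Tian–Zong theorem, rational connectedness and stable maps.
* For Theorem B, we apply one lemma repeatedly. When $r=2$, it reduces surfaces to ruled surfaces, ruled surfaces to planes, and all planes to one plane. Thus (2) needs neither (1), nor [ELV], nor any study of torsion.

Several ideas are borrowed. Joining a generic point to a constant point by two lines appears in [TZ, Proposition 7.2] for curves and in [P, §2] for surfaces. Filtering cycles by the dimension of the linear spaces that sweep them out is an idea from [ELV]. Connectedness of spaces of polynomial maps is used for rational curves in [TZ, §6]. Step 2 of §4 is Mori's bend-and-break, written in coordinates. We use no result from these works.

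### The two classical inputs

A *function field* means a finitely generated extension of $k$. Forms have positive degree and may be zero.

**(T) Tsen–Lang** ([L]; [Pf, Chapter 5, §1]). *Over a function field $K$ of transcendence degree $m$, forms of degrees $d_1,\dots,d_c$ have a common zero in $\mathbb P^n(K)$ if $\sum_j d_j^m\le n$.*

**(C) Connectedness.** *The common zero set of fewer than $N$ forms in $\mathbb P^N_k$ is nonempty and connected, and all its components have positive dimension.*

The connectedness in (C) is [FL, Theorem 2.1] applied to a Veronese embedding. The rest is the projective dimension theorem. We also recall that any two closed points of a connected projective scheme are joined by a chain of irreducible curves.

## 2. Joining two linear spaces

Let $K$ be a function field. An *$s$-plane of $X_K$* is a linear subspace of dimension $s$ that is defined over $K$ and contained in $X_K$. Angle brackets denote linear span.

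Let $\Lambda$ be an $s$-plane of $X_K$, with basis $u_0,\dots,u_s\in V_K$. Expand

$$f(\lambda_0u_0+\dots+\lambda_su_s+y)=\sum_{|\alpha|<d}\lambda^\alpha g_\alpha(y).$$

There are no terms with $|\alpha|=d$, since $f$ vanishes on $\Lambda$. The form $g_\alpha$ has degree $d-|\alpha|$, and $g_0=f$. We have $\langle\Lambda,y\rangle\subset X_K$ exactly when all the $g_\alpha(y)$ vanish. This condition on $y$ consists of

$$\binom{d-i+s}{s}\ \text{ equations of degree } i,\quad\text{for each } 1\le i\le d. \tag{2.1}$$

**Lemma 1.** *Let $K$ have transcendence degree $m$, and suppose that $n\ge N(s,m)$. For any two $s$-planes $\Lambda,\Lambda'$ of $X_K$, possibly equal, there is a $K$-point $y\notin\Lambda\cap\Lambda'$ such that $\langle\Lambda,y\rangle$ and $\langle\Lambda',y\rangle$ lie in $X_K$.*

*Proof.* Write $\Lambda\cap\Lambda'=\mathbb P(U)$ and $j=\dim U\ge0$. Choose bases for $\Lambda$ and $\Lambda'$ that begin with the same basis of $U$. The two systems (2.1) then share the equation $f(y)=0$. They also share the $j$ linear equations given by the coefficients of $\lambda_0^{d-1},\dots,\lambda_{j-1}^{d-1}$.

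Combine the two systems, listing these shared equations only once. Add $j$ linear equations defining a complement of $U$ in $V_K$. The sum of the $m$-th powers of the degrees is

$$2\sum_{i=1}^d\binom{d-i+s}{s}i^m-d^m-j+j=N(s,m).$$

By (T) there is a nonzero solution $y$, and $y\notin U$ by construction. ∎

## 3. Proof of Theorem B

Let $0\le s\le r$, let $K$ be a function field of transcendence degree $r-s$, and let $\Lambda$ be an $s$-plane of $X_K$. Choose a projective variety $B$ with function field $K$. The closure $\overline\Lambda\subset B\times X$ has dimension $r$. Let $[\Lambda]\in\mathrm{CH}_r(X)$ be its push-forward. This class does not depend on $B$, since it is determined by the map from the generic point of $\Lambda$ to $X$.

Let $G_s\subset\mathrm{CH}_r(X)$ be the subgroup generated by these classes, for all such $K$ and $\Lambda$. Put $G_{r+1}=0$. The generic point of an $r$-dimensional subvariety is a $0$-plane over its function field, so $G_0=\mathrm{CH}_r(X)$. The group $G_r$ is generated by the $r$-planes of $X$.

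**Lemma 2.** *With $s$ and $K$ as above, any two $s$-planes $\Lambda,\Lambda'$ of $X_K$ satisfy $[\Lambda]\equiv[\Lambda']\pmod{G_{s+1}}$.*

*Proof.* Suppose first that both lie in an $(s+1)$-plane $\Pi$ of $X_K$. They are cut out in $\Pi$ by linear forms $h$ and $h'$. Replacing $B$ by the closure of a graph, we may assume that $\Pi$ extends to a morphism from $B$ to the Grassmannian. Then $P=\overline\Pi\subset B\times X$ is a $\mathbb P^{s+1}$-bundle over $B$.

By dimension, a prime divisor of $P$ that does not dominate $B$ equals $P|_D$ for a prime divisor $D\subset B$. Hence, on $P$,

$$\operatorname{div}(h/h')=\overline\Lambda-\overline{\Lambda'}+\sum_D a_D\,P|_D,\qquad a_D\in\mathbb Z.$$

The sum is empty when $s=r$. Otherwise each $P|_D$ is the closure of an $(s+1)$-plane over $k(D)$, a field of transcendence degree $r-s-1$. Pushing forward to $X$ gives the congruence.

In general, use descending induction on $\dim(\Lambda\cap\Lambda')$. We may assume $\Lambda\ne\Lambda'$. Take $y$ from Lemma 1 and put $M=\langle\Lambda\cap\Lambda',y\rangle$. Since $\dim M\le s$, there are $s$-planes $\Lambda_1,\Lambda_1'$ of $X_K$ with

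$$M\subset\Lambda_1\subset\langle\Lambda,y\rangle,\qquad M\subset\Lambda_1'\subset\langle\Lambda',y\rangle .$$

Either $\Lambda_1=\Lambda$ or the first case applies, so $[\Lambda]\equiv[\Lambda_1]$. Likewise $[\Lambda']\equiv[\Lambda_1']$. Finally $[\Lambda_1]\equiv[\Lambda_1']$ by induction, because $M$ strictly contains $\Lambda\cap\Lambda'$. ∎

The hypersurface $X$ contains an $s$-plane $L_s$ over $k$ for every $s\le r$. To see this, start from a point and repeatedly apply Lemma 1 with $K=k$ and $\Lambda=\Lambda'$. The lemma applies because $N(s,0)\le N(s,r-s)\le n$.

For $s<r$, the constant plane $(L_s)_K$ has class zero, since its closure $B\times L_s$ has image of dimension $s<r$ in $X$. Lemma 2 therefore gives $G_s\subset G_{s+1}$, and so $\mathrm{CH}_r(X)=G_r$. Lemma 2 with $s=r$ shows that $G_r$ is generated by $[L_r]$. This class has degree one, which proves Theorem B. ∎

## 4. Proof of Theorem A

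Assume $n>d^2$. Put $A=\mathrm{CH}_1(F)/\mathrm{alg}$ and $\delta=\binom{d+1}2$. Since $d\ge3$, we have $n>d^2\ge\delta+3$.

### Lines through a point

Let $x=[u]$ be a $K$-point of $X$. Choose a coordinate hyperplane $W\subset V$ with $u\notin W_K$, so that $\dim W=n$. By (2.1) with $s=0$, the lines of $X_K$ through $x$ are the lines $\langle u,w\rangle$ with

$$[w]\in\mathbb P(W_K),\qquad f_1(w)=\dots=f_d(w)=0, \tag{4.1}$$

where $f_i$ is a form of degree $i$ with coefficients in $K$.

When $K=k$, these lines form a closed subset $F_x\subset F$, which we identify with the zero set (4.1). The map $w\mapsto u\wedge w$ is linear, so degrees in $\mathbb P(W)$ agree with Plücker degrees. A curve of degree one in $F_x$ is a *pencil*: it consists of the lines through $x$ in a plane contained in $X$.

### One-parameter families

Let $C$ and $T$ be smooth connected projective curves, let $Y\subset\mathbb P^N$ be closed, and let $\phi:C\times T\dashrightarrow Y$ be a rational map. It is defined outside a finite set, so it induces a morphism $\phi_t:C\to Y$ for every $t\in T$.

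A sequence of point blow-ups $\sigma:S\to C\times T$ makes $\psi=\phi\circ\sigma$ a morphism. The fibre of $S\to T$ over $t$ consists of the strict transform of $C\times\{t\}$ with multiplicity one, and exceptional rational curves with positive multiplicities. Pushing these fibres forward gives cycles

$$Z_t=\phi_{t*}[C]+\sum_{c\in C}R_{c,t}\qquad(t\in T), \tag{4.2}$$

all algebraically equivalent on $Y$. Here $R_{c,t}$ is an effective, possibly zero, sum of rational curves contained in $\psi(\sigma^{-1}(c,t))$. It is zero if $\phi$ is defined at $(c,t)$.

**Lemma 3.** *Suppose that $\phi$ is given by sections of a line bundle with only finitely many common zeros. If $(c,t)$ is a common zero, then $R_{c,t}\ne0$.*

*Proof.* Otherwise $\psi$ maps the connected set $\sigma^{-1}(c,t)$ to one point. Choose a linear form that is nonzero at this point. Since $\sigma$ is proper, the corresponding combination of the sections has no zero in a punctured neighbourhood of $(c,t)$. But it vanishes at $(c,t)$, and a section of a line bundle on a surface cannot have an isolated zero. ∎

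### Step 1. Pencils exist, and all have the same class $\pi\in A$

The projective scheme of flags $x\in\ell\subset\Pi\subset X$, with $\ell$ a line and $\Pi$ a plane, lies at the top of a tower

$$\{(x,\ell,\Pi)\}\longrightarrow\{(x,\ell)\}\longrightarrow X .$$

By (2.1), the fibres of the first map are cut out by $\delta$ forms in $\mathbb P^{n-2}$. Those of the second are cut out by $d$ forms in $\mathbb P^{n-1}$. By (C), these fibres and $X$ itself are nonempty and connected. The maps are proper, so the scheme of flags is nonempty and connected.

The pencils defined by the pairs $(x,\Pi)$ form a $\mathbb P^1$-bundle over this scheme, with a morphism to $F$. Hence all pencils are algebraically equivalent.

### Step 2. A rational curve $\Gamma\subset F_x$ of degree $e$ has class $e\pi$

We use induction on $e$. The case $e=1$ is Step 1, so let $e\ge2$. Write the normalization $\mathbb P^1\to\Gamma\subset\mathbb P(W)$ as

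$$w(a,b)=\sum_{j=0}^e w_j\,a^{e-j}b^j,\qquad w_j\in W,$$

where $w$ has no zero on $\mathbb P^1$. Consider the nonzero vector-valued forms

$$v(a,b)=\lambda\,(w_0a^e+w_eb^e)+\sum_{j=1}^{e-1}y_j\,a^{e-j}b^j,\qquad\lambda\in k,\quad y_j\in W.$$

Up to scaling, they form a projective space of dimension $n(e-1)$ that contains $[w]$.

The binary form $f_i(v)$ has degree $ie$. Its first and last coefficients vanish automatically, since $f_i(w_0)=f_i(w_e)=0$. The conditions $f_1(v)=\dots=f_d(v)=0$ therefore amount to

$$\sum_{i=1}^d(ie-1)=d^2+(e-2)\delta<n(e-1)$$

homogeneous equations. By (C), their zero set contains an irreducible projective curve through $[w]$. This curve meets the hyperplane $\lambda=0$. Let $T$ be its normalization, and write $[v_t]$ for the image of $t\in T$. Choose $t_1\in T$ over $[w]$ and $t_0\in T$ over a point with $\lambda=0$.

The coordinates of $v_t(a,b)$ are sections of a line bundle on $\mathbb P^1\times T$, and they define a rational map to $F_x$. Their common zero set contains no fibre $\mathbb P^1\times\{t\}$ and misses the fibre over $t_1$, so it is finite. It contains both $([1:0],t_0)$ and $([0:1],t_0)$.

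In (4.2) we thus have $Z_{t_1}=[\Gamma]$. By Lemma 3, $Z_{t_0}$ is a sum of at least two rational curves in $F_x$, counted with multiplicity. Their degrees add up to $e$, so each has degree less than $e$. The induction hypothesis gives $[\Gamma]=e\pi$.

### Step 3. Families of lines with a common section agree modulo $\pi$

Let $C$ be a smooth connected projective curve of genus $g$, and let $K=k(C)$. A line $\ell$ of $X_K$ extends to a morphism $\ell:C\to F$. Write $\gamma(\ell)=\ell_*[C]\in A$.

**Claim.** *If two lines $\ell,\ell'$ of $X_K$ have a $K$-point in common, then $\gamma(\ell)\equiv\gamma(\ell')\pmod{\mathbb Z\pi}$.*

Let $x=[u]$ be the common point, which extends to a morphism $x:C\to X$. Write $\ell=\langle u,w\rangle$ and $\ell'=\langle u,w'\rangle$, where $w,w'\in W_K$ are solutions of (4.1).

For a divisor $D$ on $C$, put $L(D)=H^0(C,\mathcal O_C(D))\subset K$. Fix an effective divisor $E$ such that all coefficients of the $f_i$ lie in $L(E)$. Then choose an effective divisor $D$ of large degree such that $w,w'\in W\otimes_kL(D)$.

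Each $f_i$ gives a homogeneous polynomial map of $k$-vector spaces

$$W\otimes_kL(D)\longrightarrow L(iD+E).$$

Let $Q\subset\mathbb P(W\otimes_kL(D))$ be the common zero set of these maps. By Riemann–Roch, the ambient projective space has dimension at least

$$n(\deg D+1-g)-1 .$$

The number of forms defining $Q$ is

$$\sum_{i=1}^d\dim L(iD+E)\le\delta\deg D+d(\deg E+1).$$

Since $n>\delta$, (C) shows that $Q$ is connected when $\deg D$ is large.

Every point $[v]\in Q(k)$ gives a line $\langle u,v\rangle$ of $X_K$, and the points $[w]$ and $[w']$ are joined by a chain of curves in $Q$. It therefore suffices to take a morphism $T\to Q$, $t\mapsto[v_t]$, from a smooth connected projective curve, and to show that $\gamma(\langle u,v_t\rangle)$ modulo $\mathbb Z\pi$ is independent of $t$.

Apply (4.2) to

$$\phi:C\times T\dashrightarrow F,\qquad(c,t)\longmapsto\langle u(c),v_t(c)\rangle .$$

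For each $t$, this formula defines $\phi$ at all but finitely many points of $C\times\{t\}$. Hence $\phi_{t*}[C]=\gamma(\langle u,v_t\rangle)$.

For a general point $z\in S$, with $\sigma(z)=(c,t)$, the line $\psi(z)$ passes through $x(c)$. This is a closed condition, so it holds for every $z\in S$. Thus $R_{c,t}$ is a sum of rational curves in $F_{x(c)}$, and its class lies in $\mathbb Z\pi$ by Step 2. The claim now follows from (4.2).

### Step 4. Conclusion

Let $\ell:C\to F$ be the normalization of any integral curve in $F$. View $\ell$ as a line of $X_K$, where $K=k(C)$. By Step 1 there is a line of $X$ over $k$. Its base change $\ell_0$ defines a constant map $C\to F$, so $\gamma(\ell_0)=0$.

Choose $K$-points $p\in\ell$ and $p_0\in\ell_0$. Since $N(0,1)=d^2<n$, Lemma 1 gives a $K$-point $y$ such that every term of the sequence

$$\ell,\quad\langle p,y\rangle,\quad\langle y,p_0\rangle,\quad\ell_0$$

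lies in $X_K$. Omit a middle term if it is a point. Consecutive terms are then lines with a common $K$-point. Step 3 gives

$$\gamma(\ell)\equiv\gamma(\ell_0)=0\pmod{\mathbb Z\pi}.$$

Thus $\pi$ generates $A$. It has degree one, which proves Theorem A. ∎
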